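\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\eq}[1]{(\ref{eq:#1})}
\newcommand{\scn}[1]{Sec.~(\ref{sec:#1})}
\newcommand{\equa}[1]{\begin{equation} #1 \end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\av}{\mathsf{m}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{The Range of Poincar\'e's Principle in Background Independent Geometrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gryb calls a theory background independent when its best--matching fields are varied with free endpoints. The justification is Poincar\'e's principle: a point and a direction in the reduced configuration space should then determine the evolution. He established this for finite--dimensional models. We determine its range in general relativity on any closed 3--manifold. Uniqueness has been known since 1969 for geometries with $R<2\Lambda$ everywhere. We prove that this condition is sharp. At \emph{every} geometry with $R>2\Lambda$ somewhere, and for every $m$, there is an open set of directions compatible with at least $m$ inequivalent smooth states, all with positive lapse. Any two of these branches give non--isometric spacetimes for a dense set of those directions. A local form of the principle holds on an open set of directions at every geometry with $R\not\equiv2\Lambda$. When a background time is inserted, giving unimodular gravity, uniqueness fails at every geometry.
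\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to detect a background is to count initial data. A theory that refers to something besides the relations among its parts needs more than those relations and their rates of change to make a prediction. Barbour and Bertotti turned this observation into \emph{Poincar\'e's principle}: a point and a direction in the reduced configuration space must fix the evolution \cite{BB,Barbour}. Gryb \cite{Gryb} built a definition on it. A best--matched theory is \emph{background independent} (BI) if its auxiliary fields undergo a free--endpoint, or Mach, variation. It is \emph{background dependent} (BD) if their endpoints are fixed. For a recent assessment, see \cite{Vassallo}.

For finite--dimensional models, Gryb solved the constraints for the lapse and shift. This shows that the BI theory obeys Poincar\'e's principle and that the BD theory needs one more number for each symmetry. He then applied the definition to geometrodynamics, obtaining general relativity as the BI theory and unimodular gravity as the theory with a background time. There the lapse and shift were not solved for, so the link between the definition and the principle was left untested.

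The missing step is Wheeler's thin sandwich problem \cite{BSW,Wheeler}. Its positive results assume that the potential $V=2\Lambda-R$, or its analogue with matter, is positive everywhere. Under this assumption Belasco and Ohanian proved that the momentum is unique \cite{BO}. Bartnik and Fodor proved local solvability near a suitable reference solution \cite{BF}. Giulini included dynamical matter \cite{Giulini}. Avalos, Dahia, Romero and Lira treated higher dimensions and found a reference solution on each closed manifold \cite{ADRL}. The problem has long been expected to be ill posed in general. As far as we know, however, earlier counterexamples to uniqueness involve degenerate or symmetric data or a prescribed lapse \cite{BO,CF,GiuliniSS}. Pairs of solutions are known in conformal formulations of the constraints \cite{PY,Walsh,HM}, but those formulations do not fix the 3--geometry.

We show that the sign of $V$ is the true dividing line. A single point with $V<0$ allows arbitrarily many solutions, and these persist when the velocity is perturbed. No symmetry, topology or smallness is assumed. Consequently, Poincar\'e's principle holds throughout a neighbourhood of a geometry if and only if $R<2\Lambda$ everywhere on it. We also extend the local elimination of the lapse and shift to every geometry with $V\not\equiv0$, and we treat the BD theory alongside the BI one.

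\subsection{Structure of the Paper}

We begin with finite--dimensional models, which show what can go wrong. The main theorem is stated in \scn{statement}. Its proof has four parts. We linearize the equations and find one well behaved solution on an arbitrary geometry. We then find a localized velocity in flat space that has two solutions. Finally we insert small copies of that velocity at different points, doubling the number of solutions each time.

\section{Finite Dimensional Relational Models}

\subsection{Solving the Constraints}

Fix a configuration with velocity $v$. Let $G$ be the inverse kinetic metric, and write $Q(p,p')=p\cdot Gp'$ and $Q(p)=Q(p,p)$. After the Mach condition is imposed, the vector constraints of \cite{Gryb} say that the momentum $p$ annihilates the vertical vectors, those tangent to the symmetry orbit. Hamilton's first equation and the scalar constraint can be normalized to read
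\equa{
v=N\,Gp+\text{vertical},\qquad Q(p)+V=0,\qquad N>0 .
}
If $Q$ is positive definite and $v$ is not vertical, the first equation determines $Np$ and the second determines $N$. Thus $p$ depends only on the direction of $v$ in the reduced configuration space. This is Poincar\'e's principle. With a background time the constant part of $V$ is unknown. One further number, the clock rate $N$, then determines $p$.

\subsection{Several Lapses}

A local square root theory has a lapse and a scalar constraint at each point. Suppose therefore that $Q$ splits into blocks $Q_x$, each with its own lapse $N(x)$ and constraint $Q_x(p)+V(x)=0$. Let $(p_1,N_1)$ and $(p_2,N_2)$ be solutions for the same $v$. Pair the difference of the two velocity equations with $p_1-p_2$. Since $Q_x(p_1)=Q_x(p_2)$, we get
\equa{\label{eq:chord}
\sum_x\big(N_1(x)+N_2(x)\big)\,Q_x(p_1-p_2)=0 .
}
For positive definite blocks this gives $p_1=p_2$. It does so also for Lorentzian blocks if the momenta lie on the same sheet of a two--sheeted hyperboloid, because the chords of such a sheet are spacelike. If a block is Lorentzian and $V(x)<0$, the hyperboloid has timelike chords and \eq{chord} gives no conclusion. This is the case we must understand in gravity.

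\section{Infinite Dimensional Relational Models}

\subsection{Local Square Root Theories}

\subsubsection{Equations for the Lapse and Shift}

Let $\Sigma$ be a closed connected 3--manifold with a smooth metric $g$. This metric is used for all contractions and integrals. For symmetric tensors put
\equa{
GP=P-\tfrac12(\tr P)\,g,\qquad Q(A,B)=A\cdot GB .
}
This is the inverse DeWitt metric. It has five positive directions and one negative direction. Since $g$ is fixed, the potential is simply a smooth function $V$ on $\Sigma$. General relativity has $V=2\Lambda-R$.

Let $v=\dot g$, and let $P=\pi/\sqrt g$ be the undensitized momentum. In the BI theory the equations for $P$, the lapse $N$ and the shift $X$ are
\equa{\label{eq:ts}
v=N\,GP+\mathcal L_Xg,\qquad \dv P=0,\qquad Q(P)+V=0,\qquad N>0 .
}
We say that \emph{Poincar\'e's principle holds at $g$} if no $v$ admits two different smooth momenta.

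The BD theory is unimodular gravity \cite{Gryb,HT}. There $Q(P)+V$ is an unknown constant. In exchange, the velocity includes the rate $\int N$ of the cosmological time, or equivalently the mean value $\theta$ of $N$.

We treat both theories together. Let $\av$ be the averaging operator on $\Sigma$ in the BD theory, and put $\av=0$ and $\theta=0$ in the BI theory. Let $\Pi$ be the $L^2$ projection onto divergence--free tensors. Its kernel consists of the tensors $\mathcal L_Xg$ \cite{BE}. The equations become $F(P,N)=(\Pi v,\theta)$, where
\equa{\label{eq:F}
F(P,N)=\Big(\Pi(N\,GP)+(1-\Pi)P,\ \ \tfrac12(1-\av)\big(Q(P)+V\big)+\av N\Big).
}
The derivative of $F$ is
\equa{\label{eq:D}
D(\sigma,a)=\Big(\Pi(N\,G\sigma+a\,GP)+(1-\Pi)\sigma,\ \ (1-\av)Q(P,\sigma)+\av a\Big).
}
A smooth solution is \emph{nondegenerate} if $P$ is positive definite and $D$ is invertible on the Sobolev space $H^4$. By the inverse function theorem, it then lies on a locally unique branch of solutions, defined for all nearby velocities. Open sets of smooth velocities refer to the $H^4$ topology.

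\subsubsection{The Main Result}\label{sec:statement}

\noindent\textbf{Theorem.} \emph{Let $g$ and $V$ be arbitrary and smooth.}
\begin{itemize}
\item[(i)] \emph{In the BI theory, a nondegenerate solution exists if and only if $V\not\equiv0$.}
\item[(ii)] \emph{In the BI theory, if $V>0$ everywhere, each velocity admits at most one momentum.}
\item[(iii)] \emph{In the BI theory, suppose that $V<0$ somewhere. For every $m$ there is a nonempty open set of velocities carrying $m$ branches of nondegenerate solutions, whose states $(g,P)$ are pairwise unrelated by diffeomorphisms. If $V=2\Lambda-R$, any two of these branches have non--isometric maximal developments for a dense subset of these velocities.}
\item[(iv)] \emph{In the BD theory, with velocities $(v,\theta)$, the conclusion of (iii) holds for every $g$ and $V$.}
\end{itemize}
Part (ii) is the theorem of Belasco and Ohanian, in the corrected form given in \cite{BF}. It is included to show that (iii) is sharp.

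\subsubsection{Special Cases}

Suppose $V>0$. Then $Q(P)<0$, so $\tr P$ never vanishes. Its sign is fixed by $\int\tr v=-\frac12\int N\tr P$. Two momenta for the same $v$ therefore lie on the same sheet at each point, and \eq{chord}, with an integral for the sum, proves (ii).

Suppose $V\equiv0$. Then $(\sigma,a)=(P,-N)$ lies in the kernel of $D$. This proves the ``only if'' part of (i).

For an elementary failure of uniqueness, take a flat torus with $V=-2$. For any periodic $f(x)$ of zero mean, put
\equa{
P=dy^2-dz^2+f(x)\,(dy^2+dz^2),\qquad N=1,\qquad X=\tfrac12\Big(\int^x\! f\Big)\partial_x .
}
These all solve \eq{ts} with $v=dy^2-dz^2$. The example exploits the degeneracy of the DeWitt metric at flat geometries (compare \cite{GiuliniSS}), and says nothing about other geometries or nearby velocities.

\subsection{The Linearized Equations}

\subsubsection{Plane Waves}

Fix a point, a positive definite $P$ and a unit covector $\nu$. Put $\tp=g-\nu\otimes\nu$ and $A_{\nu\nu}=A(\nu,\nu)$. Write $A^\circ$ for the part of $A$ that is transverse to $\nu$ and traceless (TT). The polarizations of divergence--free waves form the space $W_\nu$ of tensors $\sigma=\sigma^\circ+b\,\tp$. For these,
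\equa{\label{eq:wave}
Q(A,\sigma)=A^\circ\cdot\sigma^\circ-b\,A_{\nu\nu},\qquad Q(\sigma)=|\sigma^\circ|^2 .
}
The elements of $W_\nu$ with $Q(P,\sigma)=0$ are therefore the tensors $Be$, where $e$ is TT and
\equa{\label{eq:B}
Be=e+(r\cdot e)\,\tp,\qquad r=P^\circ/P_{\nu\nu} .
}
The adjoint of $B$ satisfies $B^*GA=A^\circ-A_{\nu\nu}\,r$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $B^*GA=0$ for all $\nu$, then $A$ is a multiple of $P$. Equivalently, the tensors $Be$, taken over all $\nu$, span the $Q$--orthogonal complement of $P$.}

\medskip
Subtract from $A$ the largest multiple of $P$ that leaves it positive semidefinite. Then $A\nu_0=0$ for some unit $\nu_0$, and the hypothesis at $\nu_0$ gives $A=b\,(g-\nu_0\otimes\nu_0)$. Suppose $b\neq0$. The hypothesis at $\nu\neq\pm\nu_0$ then gives $r(\nu)=-(\mu\otimes\mu)^\circ$, where $\mu$ is the unit vector along the projection of $\nu_0$ to $\nu^\perp$. This has no limit as $\nu\to\nu_0$, whereas $r$ is continuous. Hence $b=0$. \hfill$\square$

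\medskip
If $A=fP$ and both $A$ and $P$ are divergence--free fields, then $P\,df=0$. Thus $f$ is constant.

\subsubsection{Ellipticity}\label{sec:elliptic}

By an \emph{operator of order zero} we mean a classical pseudodifferential operator of that order \cite{Hormander}. The projection $\Pi$ is one, and its symbol projects onto $W_\nu$.

The symbol of $D$ is invertible whenever $P$ is positive definite and $N>0$. Indeed, let $(w,f)$ be the right--hand side. The part of $\sigma$ orthogonal to $W_\nu$ can be read off, so we may assume that it vanishes. Then \eq{wave} gives
\equa{\label{eq:symbol}
a=-\frac{w\cdot\tp}{P_{\nu\nu}},\qquad \sigma=\frac1N\,BB^*w-\frac{f}{P_{\nu\nu}}\,\tp .
}
For $\av=0$, $D$ is block triangular, with one identity block and one self--adjoint block. Since $\av$ has finite rank, $D$ has index zero in both theories. The same calculation shows that \eq{ts} is elliptic in the sense of Douglis and Nirenberg. Hence $H^4$ solutions with positive definite $P$ and smooth $v$ are smooth \cite{ADN}.

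That definiteness of $P$ implies ellipticity was found in \cite{BF}. Because we have not eliminated $N$, we may allow $V$ to vanish. Definiteness is also compatible with $V<0$, a case set aside in \cite{Giulini}. For example, $P=\mathrm{diag}(1,1,10)$ has $Q(P)=30$.

For smooth positive definite $P$, define
\equa{
T=\{\sigma\in L^2:\ \dv\sigma=0,\ (1-\av)Q(P,\sigma)=0\},\qquad H_N(\sigma)=\int N\,Q(\sigma)\quad(\sigma\in T).
}
Let $A\sigma=(1-\av)Q(P,\Pi\sigma)$. The scalar operator $AA^*$ is elliptic, and the projection onto $T$ is $\Pi_T=\Pi-A^*(AA^*)^+A$, where $+$ denotes the generalized inverse. Thus $\Pi_T$ has order zero, and its symbol projects onto the range of $B$.

By \eq{wave}, $\Pi_TNG\Pi_T+1-\Pi_T$ is elliptic and self--adjoint. So $H_N$ has a finite--dimensional kernel $\cK$ of smooth fields. Its Green operator $\cG$, extended by zero on $\cK$ and $T^\perp$, has order zero and symbol $N^{-1}BB^*$. Along a nondegenerate branch with $\theta$ fixed, $\delta P=\cG\,\delta v$.

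We call $P$ \emph{regular} if
\equa{\label{eq:regular}
\|a\|_{L^2}\le C\,\|\Pi(a\,GP)\|_{L^2}\quad\text{for all }a .
}
The operator on the right has injective symbol, so \eq{regular} is equivalent to its injectivity. Regularity survives uniformly small changes of $P$.

\subsubsection{Choice of Lapse}

\noindent\textbf{Lemma 2.} \emph{Let $P$ be smooth, divergence--free, positive definite and regular, with $Q(P)\not\equiv0$. Then $D$ is invertible for some smooth $N>0$.}

\medskip
Choose $N$ to minimize $\dim\cK$, and let $n$ be any smooth function. For small $t$, the kernel of $H_{N+tn}$ is isomorphic to the kernel of its Schur complement on $\cK$. That complement is the quadratic form
\equa{
t\,H_n(\sigma)-t^2\big\langle n\,G\sigma,\ \cG(n\,G\sigma)\big\rangle+O(t^3).
}
By minimality it vanishes identically, and so does its coefficient of $t^2$.

Take $n=\phi\cos\lambda\psi$, with $d\psi\ne0$ on the support of $\phi$, and let $\lambda\to\infty$. The bracket tends to $\frac12\int\phi^2N^{-1}|B^*G\sigma|^2$, evaluated at $\nu=d\psi/|d\psi|$. By Lemma 1, every $\sigma\in\cK$ is a constant multiple of $P$. But $P\in\cK$ would make $Q(P)$ constant with $\int NQ(P)=0$, which is excluded. Hence $\cK=0$.

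Now let $D(\sigma,a)=0$. Then $\sigma\in T$ and $\av a=0$. Pairing the first component of \eq{D} with elements of $T$ shows that $\sigma\in\cK$, so $\sigma=0$. Regularity gives $a=0$, and $D$ has index zero. \hfill$\square$

\subsection{Solving the Constraints on a Given Geometry}

\noindent\textbf{Lemma 3.} \emph{For every $g$ and $V$ there is a smooth, positive definite, regular $P$ with $\dv P=0$ and $Q(P)+V=0$.}

\medskip
We first find an approximate solution, using the corrugations of Nash and Kuiper \cite{Nash,Kuiper}, and then correct it with small circularly polarized waves. Rapidly oscillating solutions of the constraints are also constructed in \cite{Touati}. Here the metric is not allowed to change.

\subsubsection{An Approximate Solution}\label{sec:approx}

Let $0<s<1$. We claim that there is a smooth divergence--free $P_1$ whose eigenvalues are uniformly as close as we wish to $(1,1+s,1-s)$.

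Choose a global orthonormal frame $e_1,e_2,e_3$.\footnote{Orientable 3--manifolds are parallelizable. In general $T\Sigma\otimes\det T\Sigma$ has $w_1=w_2=0$ and is trivial. This gives a frame up to an overall sign, which is all we use.} For $\zeta\in\mathbb C$, the tensor $S(\zeta)=\mathrm{Re}[\zeta\,(e_2+ie_3)^{\otimes2}]$ has eigenvalues $0$ and $\pm|\zeta|$.

Given a small $\eta>0$, cover $\Sigma$ by balls $U_1,\dots,U_M$ carrying functions $\psi_j$ with $|d\psi_j-e_1|\le\eta$. The number of balls through any point can be bounded independently of $\eta$. On $U_j$, rotate the frame by $O(\eta)$ to align $e_1$ with $d\psi_j$. This turns $S$ into a map $S_j=S+O(\eta)$ whose values are transverse to $d\psi_j$. Take $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j^2=1$.

The Bessel function $J_0(\alpha)$ is the mean of $e^{i\alpha\sin\vartheta}$ over $\vartheta$. Between its first negative and positive zeros, the map $\alpha\mapsto\mathrm{sgn}(\alpha)\sqrt{-\log J_0(\alpha)}$ is a diffeomorphism onto $\mathbb R$. Hence there are smooth $\alpha_j$, supported in $U_j$, with $J_0(\alpha_j)=(\eta/s)^{\chi_j^2}$. Define
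\equa{
\zeta_0=\eta,\qquad \zeta_j=\zeta_{j-1}\,\frac{\exp(i\alpha_j\sin\lambda_j\psi_j)}{J_0(\alpha_j)},\qquad \sigma_j=S_j(\zeta_j-\zeta_{j-1}).
}
Then $|\zeta_j|\le s$, and $|\zeta_M|=s$ everywhere.

The field $\sigma_j$ is transverse to $d\psi_j$ and has zero mean in the phase $\lambda_j\psi_j$. As $\lambda_j\to\infty$ with the earlier frequencies fixed, $\dv\sigma_j$ therefore stays bounded and tends weakly to zero. Now $1-\Pi$ is the divergence followed by an operator of order $-1$, which is compact from $L^4$ to $C^0$. So $(1-\Pi)\sigma_j\to0$ uniformly. Choosing the frequencies in turn, we get
\equa{
P_1=g+\sum_j\Pi\sigma_j=g+S(\zeta_M)+O(\eta),
}
which proves the claim.

\subsubsection{An Exact Solution}

We have no control over the derivatives of $P_1$, so the constants in the correction must not depend on them.

Fix new functions $\phi_j$ and $\psi_j$, independent of $P_1$. The $\phi_j$ are supported in balls and satisfy $\sum\phi_j^2=1$. We require $|d\psi_j|\ge1$ on the support of $\phi_j$, and $|d\psi_i\pm d\psi_j|\ge1$ on overlaps with $i\neq j$. Coordinate functions multiplied by widely separated constants will do. Let $e_j^+,e_j^\times$ be an orthonormal TT basis for the direction $d\psi_j$.

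Let $P_1$ be any smooth divergence--free field with eigenvalues in $[\frac1{10},2]$. Let $B_j$ be the map \eq{B} for $P_1$ and the direction $d\psi_j$. For small $h>0$ put
\equa{
w=\sum_j\phi_j\,B_j\big(e_j^+\cos(\psi_j/h)+e_j^\times\sin(\psi_j/h)\big).
}
By \eq{wave}, $Q(w)=1+\omega$. Here $\omega$ is a sum of smooth amplitudes multiplied by $e^{i(\pm\psi_i\pm\psi_j)/h}$ with $i\ne j$.

We use three operators.
\begin{itemize}
\item $\Pi_1$ is the projection $\Pi_T$ for $P_1$, with $\av=0$.
\item $\mathcal R$ is an operator of order zero from functions to divergence--free tensors, with symbol $-\tp/(2P_{1,\nu\nu})$. It is obtained by applying $\Pi$ to any operator with that symbol. By \eq{wave}, $2Q(P_1,\mathcal R\,\cdot\,)-1$ has order $-1$.
\item $\cJ=\chi(-h^2\Delta/\kappa^2)$ is a frequency cutoff. Here $0<\kappa\le\frac14$, and $\chi\in C_c^\infty(-1,1)$ equals $1$ near zero. Note that $\cJ1=1$.
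\end{itemize}

We work in the scaled H\"older norm $\|u\|_h=\sup|u|+h^{1/2}[u]_{1/2}$, which is an algebra norm. The constants $C$ below are independent of $P_1$, $\kappa$ and $h$, and the $C_\kappa$ are independent of $P_1$ and $h$. As $h\to0$ with $P_1$ and $\kappa$ fixed, we have $\|w\|_h+\|\omega\|_h\le C+o(1)$ and the operator bounds
\begin{align}
\|\cJ\|&\le C+o(1), & \|(\Pi_1-1)\,w\cJ\|&\le C\kappa+o(1), \label{eq:est1}\\
\|\mathcal R(1-\cJ)\|&\le C_\kappa+o(1), & \|2Q(P_1,\mathcal R(1-\cJ)\,\cdot\,)-(1-\cJ)\|+\|\cJ\omega\cJ\|&=o(1). \label{eq:est2}
\end{align}

These follow from the semiclassical calculus \cite{Zworski} and the H\"older continuity of operators of order zero \cite{Stein}. Dilate coordinates by $1/h$, or by $\kappa/h$ for symbols supported in $|\xi|\le\kappa$. Every $x$--derivative of a symbol and every lower order term then carries a factor tending to zero. Up to $o(1)$, the norms are thus controlled by $\xi$--derivatives of principal symbols, which involve only the values of $P_1$. This gives the two bounds on the left.

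For the right--hand bound in \eq{est1}, write $w$ as a sum of terms $b\,e^{\pm i\psi_j/h}$, and let $\pi_1$ be the symbol of $\Pi_1$. Each term contributes $e^{\pm i\psi_j/h}$ times an operator with principal symbol
\equa{
\big[\pi_1(x,\xi\pm d\psi_j)-1\big]\,b\;\chi(|\xi|^2/\kappa^2).
}
This vanishes at $\xi=0$, so its $\xi$--derivatives of order $k$ are $O(\kappa^{1-k})$. On the right of \eq{est2}, the first operator has zero principal symbol. The second is $O(h^\infty)$, because $\omega$ shifts frequencies by at least $1>2\kappa$.

Now, for a function $u$ and a small $\epsilon>0$, define the divergence--free field
\equa{
P(u)=P_1+\epsilon\,\Pi_1\big[w\,(1+\tfrac12\cJ u)\big]+\epsilon^2\,\mathcal R(1-\cJ)\big[u-\omega\,(1+\cJ u)\big].
}
In $Q(P(u))$ the term of order $\epsilon$ vanishes exactly. Up to the errors just estimated, the term of order $\epsilon^2$ is
\equa{
(1+\omega)(1+\tfrac12\cJ u)^2+(1-\cJ)u-\omega(1+\cJ u).
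}
Hence
\equa{\label{eq:Psi}
\frac{Q(P(u))-Q(P_1)}{\epsilon^2}=1+u+\Psi(u),\qquad \Psi(u)=\tfrac14(1+\omega)(\cJ u)^2+\mathcal E(u).
}
Here $\mathcal E$ is a polynomial map of degree two whose coefficients have norm at most $C\kappa+C_\kappa\epsilon+o(1)$.

Choose a radius $\varrho$, then $\kappa$, then $\epsilon$, all independent of $P_1$, so that for small $h$
\equa{
\|\Psi(0)\|_h\le\varrho/4,\qquad \|d\Psi(u)\|\le\tfrac12,\qquad |P(u)-P_1|\le\tfrac1{20}\qquad\text{when }\|u\|_h\le\varrho .
}
Only now choose $P_1$, using \scn{approx} with $s^2=\frac34-\frac12\epsilon^2$. Its eigenvalues lie in $[\frac1{10},2]$, and $Q(P_1)$ is as close as we wish to $2s^2-\frac32=-\epsilon^2$. For a large constant $c$, the function
\equa{
f=-\epsilon^{-2}\big(c^{-2}V+Q(P_1)\big)-1
}
then satisfies $\sup|f|<\varrho/4$. Thus $\|f\|_h\le\varrho/4$ for small $h$. Fix such an $h$. The iteration $u_{k+1}=f-\Psi(u_k)$, with $u_0=0$, is a contraction in the ball of radius $\varrho$. Its limit $u$ gives a positive definite $P=c\,P(u)$ with $Q(P)=-V$.

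To see that $u$ is smooth, apply $l$ vector fields to the iteration. Their commutators with operators of order zero have order zero. So the derivatives of order $l$ of $u_k$ enter only through $d\Psi(u_k)$, whose norm is at most $\frac12$. By induction on $l$, the iterates are bounded in every $C^{l,1/2}$.

Finally, $1+d\Psi$ is invertible. Every H\"older function is therefore $Q(P,\sigma)$ for some divergence--free $\sigma$. If $\Pi(a\,GP)=0$, then $a$ is orthogonal to all these functions, so $a=0$. Thus $P$ is regular. \hfill$\square$

\medskip
Lemmas 2 and 3, with $v=N\,GP$, complete the proof of (i).

\subsection{Two Solutions in Flat Space}

Let $z_0=(P_0,N_0)$ be constant on $\mathbb R^3$, with $P_0$ positive definite and $N_0>0$. We consider the BI equations with $V=-Q(P_0)$ and velocity $N_0GP_0+w$. The unknown is $(P,N)\in z_0+H^4$, and the Fourier multiplier $\Pi$ acts on deviations from the constant values.

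The operator $D$ is now a singular integral operator whose coefficients are continuous and have limits at infinity. Its symbol is invertible by \eq{symbol}, so it is Fredholm on $L^2$ \cite{MP}. Its index is zero, as before. Difference quotients show that the same holds on $H^4$, with the same kernel.

\medskip\noindent\textbf{Lemma 4.} \emph{If $Q(P_0)>0$, there is a $w\in C_c^\infty$ with two nondegenerate solutions. Their momenta are distinct, and can be taken as close to $P_0$ in $H^4$ as we wish.}

\subsubsection{A Degenerate Lapse}

We first hold $P=P_0$ fixed and find a lapse for which $\cK$ is one--dimensional. The multiplier $-\tp/P_{0,\nu\nu}$ is a right inverse of $\sigma\mapsto Q(P_0,\sigma)$ on divergence--free fields. It follows that $H_N$ is Fredholm on $T$, and that its kernel is isomorphic to that of $D$. By \eq{wave} and Plancherel's theorem,
\equa{\label{eq:coercive}
\int Q(\sigma)\ge C^{-1}\|\sigma\|_{L^2}^2\qquad(\sigma\in T).
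}

Nevertheless $Q(\sigma)$ can be negative at a point. Concentrating the Fourier transform of $\sigma\in T$ near $\pm\nu$, we can make $\sigma(0)$ approximate any $Be$. By Lemma 1, the values $\sigma(0)$ of Schwartz fields in $T$ therefore fill the $Q$--orthogonal complement of $P_0$. Since $Q(P_0)>0$, this complement contains a negative vector. This is where the sign of the potential matters.

There is thus an $n\ge0$ in $C_c^\infty$ for which $H_n$ takes a negative value. Increase $t$ from zero until $H_{N_0+tn}$ first ceases to be coercive, and call that lapse $N_1$. The form $H_{N_1}$ is nonnegative and Fredholm, so its kernel $\cK$ is nonzero and finite--dimensional. By \eq{coercive}, $-H_n$ is positive definite on $\cK$. We use it as an inner product there.

In particular, some $\sigma\in\cK$ has $Q(\sigma(x))<0$ at some $x$. As $Q$ has only one negative direction, the form $\sigma\mapsto Q(\sigma(x))$ on $\cK$ has exactly one negative eigenvalue. Its lowest eigenvalue is therefore simple. The same is true of $H_{n'}$ when $n'\in C_c^\infty$ approximates the delta function at $x$.

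The Schur complement on $\cK$ for the lapse $N_1+\delta\,(n'+sn)$ is $\delta\,(H_{n'}+sH_n)+O(\delta^2)$. For small $\delta>0$, its lowest eigenvalue is simple and changes sign as $s$ passes near the lowest eigenvalue of $H_{n'}$. We obtain a positive lapse $N_*\in N_0+C_c^\infty$ whose kernel is spanned by a single field $\sigma_*$. By \eq{coercive}, $Q(\sigma_*)\not\equiv0$.

\subsubsection{Existence of a Fold}

A degenerate solution does not by itself give an open set of velocities with two solutions. The extra solutions might all belong to exceptional velocities. We now exclude this.

By the right inverse above, the momenta near $P_0$ that satisfy both constraints form a Hilbert manifold, and they are all regular. On pairs $z=(P,N)$ with $P$ in this manifold, define
\equa{
\Phi(z)=\Pi\,(N\,GP-N_0\,GP_0).
}
This is a smooth Fredholm map of index zero into the divergence--free fields in $H^4$. The kernel of $d\Phi$ is that of $D$. By the symmetry of $D$, if $(\sigma,a)$ lies in this kernel, then $\sigma$ is $L^2$--orthogonal to the range of $d\Phi$.

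Near $z_*=(P_0,N_*)$, Lyapunov--Schmidt reduction gives coordinates in which $\Phi(t,y)=(f(t,y),y)$ with $t\in\mathbb R$. The degenerate set is $\cZ=\{f_t=0\}$. A variation $n$ of the lapse changes $f_t$ at $z_*$ by a nonzero multiple of $\int nQ(\sigma_*)$. Hence $\cZ$ is a smooth hypersurface.

If $f_{tt}\ne0$ at some point of $\cZ$, that point is a fold. An open set of values of $\Phi$ then has two nondegenerate preimages near it. Their momenta differ, because $\Phi$ is injective in $N$ for fixed regular $P$. The open set contains $\Pi w$ for some $w\in C_c^\infty$. So it suffices to find folds arbitrarily near $z_*$.

Suppose instead that $f_{tt}=0$ on all of $\cZ$ near $z_*$. Then the flow $\varphi_s(t,y)=(t+s,y)$ preserves $\cZ$, and $\Phi\circ\varphi_s=\Phi$ on $\cZ$. Write $\varphi_s(z)=(P(s),N(s))$. We reach a contradiction in three steps.

\emph{First, the curve $P(s)$ is a conic.} The subspace $Y=d\Phi(T_z\cZ)$ has codimension two and is constant along the flow. Each $P'(s)$ is orthogonal to $Y$. So the curve lies in an affine plane.

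Differentiating $Q(P(s))=Q(P_0)$ gives
\equa{
Q(P,P')=0,\qquad Q(P,P'')=-Q(P').
}
Near $z_*$ we have $Q(P')\not\equiv0$, so $P'$ and $P''$ are independent. At a point $x$ where $Q(P'(x))\neq0$, the scalar constraint is a nontrivial quadratic equation on the plane. The curve is therefore an arc of an irreducible conic.

\emph{Second, $1/N$ and $r/N$ are affine functions on this conic.} Choose three small values $s_0,s_1,s_2$ for which the $P(s_i)$ are not collinear. Then
\equa{\label{eq:bary}
P(s)=\sum_i\beta_i(s)\,P(s_i),\qquad \sum_i\beta_i(s)=1,
}
where the numbers $\beta_i(s)$ depend smoothly on the starting point $z\in\cZ$.

Differentiate \eq{bary} at $z=z_*$ along a vector tangent to $\cZ$, whose image under $d\Phi$ is $w\in Y$. The variation of $P(s)$ is $\cG_sw$ plus a multiple of $P'(s)$. Here $\cG_sw$ is the first component of $D^+(w,0)$, evaluated at $\varphi_s(z_*)$. It follows that
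\equa{
\Big(\cG_s-\sum_i\beta_i(s)\,\cG_{s_i}\Big)w
}
lies in a fixed plane for all $w\in Y$. The bracketed operator, composed with $\Pi$, therefore has finite rank. It is bounded on $L^2$.

Apply it to $\phi\,e\,e^{i\lambda\nu\cdot x}$, where $\phi\in C_c^\infty$ and $e$ is a constant TT tensor. These fields tend weakly to zero as $\lambda\to\infty$, so their images tend to zero in norm. By \eq{symbol}, $\cG_s\Pi$ acts on them as $e\mapsto Be/N$, up to $o(1)$. Using \eq{B}, we obtain for every $x$ and $\nu$
\equa{\label{eq:affine}
\frac1{N(s)}=\sum_i\frac{\beta_i(s)}{N(s_i)},\qquad \frac{r(s)}{N(s)}=\sum_i\beta_i(s)\,\frac{r(s_i)}{N(s_i)} .
}

\emph{Third, $r$ is constant along the conic.} A conic has a rational parametrization, so $\beta_i=q_i/d$, where the $q_i$ and $d$ are binary quadratic forms. Fix $x$. By \eq{bary} and \eq{affine},
\equa{
P=\hat P/d,\qquad 1/N=\hat n/d,\qquad r/N=\hat r/d,
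}
with quadratic numerators and $\hat n\not\equiv0$. The definition of $r$ becomes the polynomial identity
\equa{\label{eq:poly}
\hat n\,\hat P^\circ=\hat r\,\hat P_{\nu\nu}.
}
Remove from $\hat P$ the greatest common divisor of its entries, which leaves \eq{poly} intact. At each of the at most two complex projective roots of $\hat n$, $\hat P$ is now a nonzero symmetric matrix. For a dense set of real $\nu$, the form $\hat P_{\nu\nu}$ is therefore coprime to $\hat n$. By \eq{poly} it divides each component of $\hat P^\circ$. The degrees are equal, so $r$ is independent of $s$. By continuity this holds for all $\nu$.

At $s=0$, $P'$ is a nonzero multiple of $\sigma_*$, and
\equa{
0=P_{\nu\nu}\,\frac{dr}{ds}=(P')^\circ-P'_{\nu\nu}\,r=B^*GP' .
}
Lemma 1 makes $\sigma_*(x)$ a multiple of $P_0$ at every $x$. But $Q(P_0,\sigma_*)=0$ and $Q(P_0)>0$. Hence $\sigma_*=0$, a contradiction. \hfill$\square$

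\medskip
By the implicit function theorem, the two solutions of Lemma 4 persist, with the same $w$, when the constant $z_0$ is slightly changed.

\subsection{Many Solutions on a Closed Manifold}

\subsubsection{Inserting a Flat Solution}

Let $z=(P,N)$ be a nondegenerate solution on $\Sigma$, in either theory, with velocity $(v,\theta)$. Use normal coordinates and an orthonormal frame around a point $x$. For a field $u$ on $\mathbb R^3$, put $E_\ell u=\chi\,u(\cdot/\ell)$. Here $0\le\chi\le1$ is a fixed cutoff equal to one near $x$.

\medskip\noindent\textbf{Lemma 5.} \emph{Let $z(x)+u$ be a nondegenerate flat solution for the constant $z_0=z(x)$ and some $w\in C_c^\infty$. For small $\ell$, the velocity $(v+E_\ell w,\theta)$ has a nondegenerate solution $z_\ell$, and $z_\ell-z-E_\ell u\to0$ uniformly as $\ell\to0$.}

\medskip
Use the norm $\|f\|_\ell^2=\sum_{j\le4}\ell^{2j-3}\|\nabla^jf\|_{L^2}^2$. Uniformly in $\ell\le1$, it controls products and the supremum. Operators of order zero, and the map $E_\ell$ from $H^4(\mathbb R^3)$, are also uniformly bounded.

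For an operator $A$ of order zero, let $A_x$ be the Fourier multiplier given by its principal symbol at $x$. Let $1_\rho$ be the indicator of the ball of radius $\rho$ about $x$. Freezing coefficients gives
\equa{\label{eq:freeze}
\lim_{\ell\to0}\|AE_\ell f-E_\ell A_xf\|_\ell=0\quad(f\in H^4),\qquad \lim_{\rho\to0}\|1_\rho(A-A_x)1_\rho\|_{L^2\to L^2}=0 .
}
The first limit follows from the symbol expansion when the Fourier transform of $f$ lies in $C_c^\infty(\mathbb R^3\setminus0)$, and then in general by density. The second holds because the principal symbol of $A-A_x$ vanishes at $x$, while its lower order part is locally compact. Note that $\av_x=0$, so the BI and BD theories have the same flat limit.

Since $F$ is a quadratic polynomial, the first limit gives
\equa{\label{eq:error}
\big\|F(z+E_\ell u)-\big(\Pi(v+E_\ell w),\theta\big)\big\|_\ell\to0 .
}

We next bound the inverse of the derivative at $z+E_\ell u$. By \eq{D}, that derivative has the form $D\,(1+K\,E_\ell M)$. Here $D$ is the derivative at $z$, $K$ is a fixed operator of order zero, and $M$ is a matrix function linear in $u$. The flat derivative is $D_x(1+K_xM)$, and it is invertible by hypothesis.

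Factor $M=M_1M_2$ with $M_2=|M|^{1/2}$. Both factors are continuous and vanish at infinity. Put $M_{i,\ell}=\chi^{1/2}M_i(\cdot/\ell)$. By the second limit in \eq{freeze}, the dilation of $M_{2,\ell}KM_{1,\ell}$ converges in operator norm to $M_2K_xM_1$. Now use the identity
\equa{
(1+AA')^{-1}=1-A\,(1+A'A)^{-1}A',
}
first in flat space and then on $\Sigma$. It shows that $1+K\,E_\ell M$ has a uniformly bounded inverse on $L^2$. Commuting with $\ell\nabla$ four times gives a uniform bound in $\|\cdot\|_\ell$, since $\|E_\ell M\|_\ell$ is bounded.

This bound, \eq{error} and the contraction principle give an exact solution within $o(1)$ of $z+E_\ell u$, with invertible derivative. At each point, its value is close to a value of $z$ or of the flat solution. Its momentum is therefore positive definite and its lapse positive. It is smooth by \scn{elliptic}. \hfill$\square$

\subsubsection{Counting Solutions}

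In case (iii), Lemma 3 gives a regular $P_*$ with $Q(P_*)>0$ on an open set. In case (iv) the same holds after subtracting a large constant from $V$, which leaves \eq{F} unchanged. Lemma 2 completes $P_*$ to a nondegenerate solution.

Choose distinct points $x_1,\dots,x_k$ where $Q(P_*)>0$. Apply Lemma 4 to the value of this solution at each $x_j$, obtaining a field $w_j$. Insert the $w_j$ one at a time by Lemma 5, at successively chosen small scales.

An insertion at $x_j$ changes the existing solutions arbitrarily little away from $x_j$. Their values at the later points thus remain in the range where the two flat solutions persist. At step $j$, each existing solution gives two solutions for the same new velocity, with momenta that differ near $x_j$. Momenta descended from different solutions continue to differ elsewhere.

After $k$ steps, one velocity has $2^k$ nondegenerate solutions with distinct momenta. They can all be kept uniformly close to $P_*$, so they are regular. They continue to a common open set of velocities. Take $2^k\ge m$.

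\subsubsection{Gauge--Independent Differences}

It remains to show that the branches are physically different. Let $(P_1,N_1)$ and $(P_2,N_2)$ be two of them, at any velocity in this open set.

The momenta are not proportional. For suppose $P_1=bP_2$ with a constant $b\neq1$, necessarily positive. In the BI theory this would force $Q(P_2)\equiv0$. In the BD theory $Q(P_2)$ would be a nonzero constant. Pairing $v$ with $P_2$ would then give $b\int N_1=\int N_2$, contradicting $\av N_1=\av N_2$.

Replace $v$ by $v+s\,a\,GP_1$, where $\av a=0$. On the first branch only the lapse changes. On the second, $dP_2/ds=\cG(a\,GP_1)$ at $s=0$, with $\cG$ evaluated on that branch. By Lemma 1, this operator on $a$ has nonzero principal symbol, and so has infinite rank.

The isometry group of $g$ is a compact Lie group. We can therefore choose $a$ so that $dP_2/ds$ is not tangent to the orbit of $P_2$ under this group. The $L^2$ distance from $P_2(s)$ to that orbit is continuous, invariant under the group, and nonconstant near $s=0$. Hence $P_2(s)$ meets uncountably many orbits for $s$ in any interval around zero, while $P_1$ stays fixed.

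The velocities for which $P_1$ and $P_2$ lie in different orbits are thus dense, and they form an open set. Intersecting these sets over all pairs of branches gives the first assertion of (iii) and (iv).

For the second assertion, let $V=2\Lambda-R$ and fix the maximal development of $(g,P_1)$ \cite{CBG}. Consider the isometric embeddings of $(\Sigma,g)$ in this spacetime whose momentum, for one choice of normal, is positive definite and regular. We show that there are only countably many, up to isometries of $g$.

An embedding near a given one is described by a displacement $Z$, with normal part proportional to a function $a$ and tangential part $X$. After composing with an isometry of $g$, we may take $X$ orthogonal to the Killing fields. Equality of the induced metrics gives
\equa{
a\,GP+\mathcal L_Xg=O(|Z|^2+|\nabla Z|^2).
}
Using \eq{regular}, Korn's inequality and the Gagliardo--Nirenberg inequality, we find
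\equa{
\|Z\|_{L^2}\le C\,\|Z\|_{W^{1,4}}^2\le C\,\|Z\|_{L^2}\|Z\|_{C^2}.
}
So $Z=0$ if it is small in $C^2$. Each class of embeddings is therefore open in a separable space, and the classes are countable.

If the development of $(g,P_2(s))$ is isometric to the fixed one, then $P_2(s)$ is the momentum of such an embedding. Since $P_2(s)$ meets uncountably many orbits, the two spacetimes are non--isometric for some arbitrarily small $s$. This completes the proof of the Theorem. \hfill$\square$

\subsection{Background Dependence and Independence}

If $\max R=2\Lambda$, an arbitrarily small conformal change of $g$ makes $R>2\Lambda$ at some point. The Theorem therefore gives the following test of the definition of \cite{Gryb} on gravity.
\begin{itemize}
\item \emph{BI theory.} Poincar\'e's principle holds at all metrics near $g$ if and only if $R<2\Lambda$ everywhere. For $\Lambda=0$, it fails at every geometry with a point of positive scalar curvature.
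\item \emph{BD theory.} The metric, its velocity and the rate of the background clock fail to determine the state at every geometry.
\item \emph{Local count of data.} If $R\not\equiv2\Lambda$, both theories have nondegenerate branches at $g$. Along these the auxiliary fields can be eliminated, up to Killing fields in the shift. The BD theory then needs exactly one more number than the BI theory, as in the particle models.
\end{itemize}
If $g$ has no Killing fields, $\Pi$ depends continuously on the metric near $g$, so nondegenerate solutions also persist when $g$ is varied. The failures then occupy open sets of pairs $(g,\dot g)$. They cannot be avoided by restricting the principle to generic data.

\section{Outlook}

In the particle models, the Mach variation and Poincar\'e's principle go together. In geometrodynamics they separate. On nondegenerate branches, the Mach variation still removes the continuous parameter associated with a background time. A discrete choice of branch remains, and the number of choices has no bound. This choice comes from combining a local lapse with the negative direction of the DeWitt metric, and no background is involved. A definition of background independence that is meant to include general relativity should therefore count initial data locally.

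Several questions remain. We have not decided uniqueness at an individual geometry with $\min V=0$ and $V\not\equiv0$, and we have not described the set of all velocities that admit a solution. The construction in \scn{approx} uses the topology of 3--manifolds, so higher dimensions need a further argument. It would also be interesting to know whether a quantum theory based on the Baierlein--Sharp--Wheeler action should sum over the branches found here.

\begin{thebibliography}{99}
\bibitem{BB} J.~B.~Barbour and B.~Bertotti, ``Mach's principle and the structure of dynamical theories,'' Proc. R. Soc. Lond. A \textbf{382}, 295 (1982).
\bibitem{Barbour} J.~Barbour, ``The definition of Mach's principle,'' arXiv:1007.3368.
\bibitem{Gryb} S.~Gryb, ``A definition of background independence,'' arXiv:1003.1973.
\bibitem{Vassallo} A.~Vassallo, ``General relativity and background independence,'' arXiv:2606.15224.
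\bibitem{BSW} R.~F.~Baierlein, D.~H.~Sharp and J.~A.~Wheeler, ``Three--dimensional geometry as carrier of information about time,'' Phys. Rev. \textbf{126}, 1864 (1962).
\bibitem{Wheeler} J.~A.~Wheeler, ``Geometrodynamics and the issue of the final state,'' in \emph{Relativity, Groups and Topology}, eds. C.~DeWitt and B.~DeWitt (Gordon and Breach, 1964).
\bibitem{BO} E.~P.~Belasco and H.~C.~Ohanian, J. Math. Phys. \textbf{10}, 1503 (1969).
\bibitem{BF} R.~Bartnik and G.~Fodor, Phys. Rev. D \textbf{48}, 3596 (1993), arXiv:gr-qc/9304004.
\bibitem{Giulini} D.~Giulini, ``The generalized thin--sandwich problem and its local solvability,'' arXiv:gr-qc/9805065.
\bibitem{ADRL} R.~Avalos, F.~Dahia, C.~Romero and J.~H.~Lira, ``On the proof of the thin sandwich conjecture in arbitrary dimensions,'' arXiv:1703.07899.
\bibitem{CF} D.~Christodoulou and M.~Francaviglia, in \emph{Isolated Gravitating Systems in General Relativity}, ed. J.~Ehlers (North--Holland, 1979), p.~480.
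\bibitem{GiuliniSS} D.~Giulini, ``What is the geometry of superspace?,'' Phys. Rev. D \textbf{51}, 5630 (1995).
\bibitem{PY} H.~P.~Pfeiffer and J.~W.~York, ``Uniqueness and non--uniqueness in the Einstein constraints,'' Phys. Rev. Lett. \textbf{95}, 091101 (2005).
\bibitem{Walsh} D.~M.~Walsh, ``Non--uniqueness in conformal formulations of the Einstein constraints,'' arXiv:gr-qc/0610129.
\bibitem{HM} M.~Holst and C.~Meier, ``Non--uniqueness of solutions to the conformal formulation,'' arXiv:1210.2156.
\bibitem{HT} M.~Henneaux and C.~Teitelboim, ``The cosmological constant and general covariance,'' Phys. Lett. B \textbf{222}, 195 (1989).
\bibitem{BE} M.~Berger and D.~Ebin, ``Some decompositions of the space of symmetric tensors on a Riemannian manifold,'' J. Diff. Geom. \textbf{3}, 379 (1969).
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985), Chs.~18--19.
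\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, Comm. Pure Appl. Math. \textbf{17}, 35 (1964).
\bibitem{Nash} J.~Nash, ``$C^1$ isometric imbeddings,'' Ann. Math. \textbf{60}, 383 (1954).
\bibitem{Kuiper} N.~H.~Kuiper, ``On $C^1$--isometric imbeddings I,'' Indag. Math. \textbf{17}, 545 (1955).
\bibitem{Touati} A.~Touati, ``High--frequency solutions to the constraint equations,'' arXiv:2206.13062.
\bibitem{Zworski} M.~Zworski, \emph{Semiclassical Analysis} (AMS, 2012), Chs.~9 and 14.
\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Ch.~VI.
\bibitem{MP} S.~G.~Mikhlin and S.~Pr\"ossdorf, \emph{Singular Integral Operators} (Springer, 1986).
\bibitem{CBG} Y.~Choquet-Bruhat and R.~Geroch, ``Global aspects of the Cauchy problem in general relativity,'' Commun. Math. Phys. \textbf{14}, 329 (1969).
\end{thebibliography}

\end{document}
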